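\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}

\let\div=\relax
\DeclareMathOperator{\div}{div}
\let\Re=\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for $BMO^{-1}$ data]{A short proof of well-posedness for equations of Navier-Stokes type with $BMO^{-1}$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Carleson measure half of the Koch-Tataru bilinear estimate follows from the pointwise half by one application of the energy identity for the heat equation. We then give a short proof of the theorem of Auscher and Frey on a model equation with rough non-symmetric coefficients. Neither proof uses maximal regularity, Hardy spaces or frequency decompositions.
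\end{abstract}

\maketitle

\section{Introduction}

Koch and Tataru \cite{KT} constructed global solutions of the incompressible Navier-Stokes equations in $\R^n$ for small data in $BMO^{-1}$. In the larger critical space $\dot B^{-1}_{\infty,\infty}$ the problem is ill-posed \cite{BP}. Their theorem rests on two bounds for a bilinear operator: a pointwise bound, which is easy, and a Carleson measure bound, which is regarded as the difficult part.

The proofs of the second bound that we know of all split the Duhamel integral into pieces requiring different tools. In the argument of \cite{KT}, as streamlined by Lemari\'e-Rieusset (see \cite[Chapter 16]{LR} and the summary in \cite[Theorem 1]{LR2}), one localises and then writes $e^{(t-s)\Delta}=e^{t\Delta}+(e^{(t-s)\Delta}-e^{t\Delta})$. The first piece needs a separate lemma on Carleson measures, and the second needs maximal regularity. Auscher and Frey \cite{AF} use three pieces, treated by maximal regularity in tent spaces, by Hardy spaces and by off-diagonal estimates; see also \cite{AV}.

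We show that this splitting is unnecessary. The bilinear term equals $\Pb\div Z$, where $Z$ solves the heat equation with source $u\otimes v$. The integral that gives the pointwise bound also shows that $Z$ is bounded. The energy identity then puts $\nabla Z$ in $L^2$ as soon as the source is in $L^1$, and this is the required estimate. The complete proof is in Section \ref{sec:NS}.

Pairing a bounded heat potential with an integrable source is not a new idea. Koch and Lamm \cite{KL} (see also \cite{KL2}) and Wang \cite{W} use it for geometric flows, and the key $L^2$ computation of \cite{KT} is of the same nature, although there it is applied only to a regularised part of the source. For the Navier-Stokes term, \cite{W} quotes the estimate of \cite{KT}. Our observation is that the idea applies to the whole localised Navier-Stokes term, and that it needs no estimate beyond the pointwise one.

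Auscher and Frey also treat a model equation in which $-\Delta$ is replaced by a divergence form operator with bounded measurable coefficients. The divergence then no longer commutes with the semigroup. In Section \ref{sec:model} we prove their theorem under the same hypotheses by a second short argument. It is independent of Section \ref{sec:NS}, and no result of \cite{AF} is used anywhere.

\section{The proof of the Koch-Tataru estimate}
\label{sec:NS}

Let $\Pb$ be the Leray projection. The integral form of the Navier-Stokes equations is $u=e^{t\Delta}u_0-B(u,u)$, where $\div u_0=0$ and
\[
 B(u,v)=\calA(u\otimes v),\qquad
 \calA(\alpha)(t)=\int_0^t e^{(t-s)\Delta}\Pb\div\alpha(s)\,ds .
\]

\begin{Def}
Let $T\in(0,\infty]$. For measurable functions on $(0,T)\times\R^n$, put
\[
 \|\Phi\|_{\calC_T}=\sup_{x\in\R^n,\ 0<t<T}t^{-n/2}\int_0^t\!\!\int_{B(x,\sqrt t)}|\Phi|\,dy\,ds,
 \qquad
 \|u\|_{\calE_T}=\|t^{1/2}u\|_\infty+\big\||u|^2\big\|_{\calC_T}^{1/2}.
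\]
The path space $\calE_T$ consists of the functions with $\|u\|_{\calE_T}<\infty$.
\end{Def}

The quantity $\|e^{t\Delta}u_0\|_{\calE_\infty}$ is an equivalent norm on $BMO^{-1}$ \cite{KT}. Well-posedness for small data is therefore a consequence of the contraction principle and the following result, which is \cite[Theorem 2.4]{AF}.

\begin{Theorem}\label{thm:main}
For every $T\in(0,\infty]$, the operator $B$ is bounded from $(\calE_T)^n\times(\calE_T)^n$ to $(\calE_T)^n$, with a bound depending only on $n$.
\end{Theorem}

Let $h_t$ be the heat kernel and $k_t$ the kernel of $e^{t\Delta}\Pb\div$. We use the classical bound
\begin{equation}\label{eq:oseen}
 |k_t(x)|+t^{-1/2}h_t(x)\lesssim(\sqrt t+|x|)^{-n-1}.
\end{equation}
For $k_t$, it follows from $e^{t\Delta}\Pb=e^{t\Delta}+\int_t^\infty\nabla\div e^{\sigma\Delta}\,d\sigma$ and $|\nabla^mh_\sigma(x)|\lesssim(\sqrt\sigma+|x|)^{-n-m}$ with $m=1,3$.

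\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\|u\|_{\calE_T}=\|v\|_{\calE_T}=1$ and $\alpha=u\otimes v$. Then $|\alpha(s,y)|\le1/s$ and $\|\alpha\|_{\calC_T}\le1$. Put
\[
 I(t,x)=\int_0^t\!\!\int_{\R^n}\frac{|\alpha(s,y)|}{(\sqrt{t-s}+|x-y|)^{n+1}}\,dy\,ds .
\]

\textbf{Step 1} (Pointwise estimate, as in \cite{KT}).
For $s>t/2$, use $|\alpha|\le1/s$ and integrate in $y$. For $s<t/2$, cover $\R^n$ by the balls $B(x+j\sqrt{t/n},\sqrt t)$, $j\in\Z^n$, and use $\|\alpha\|_{\calC_T}\le1$. This gives
\begin{equation}\label{eq:I}
 I(t,x)\lesssim\int_{t/2}^t\frac{ds}{s\sqrt{t-s}}+\sum_{j\in\Z^n}\frac{t^{n/2}}{(\sqrt t\,(1+|j|))^{n+1}}\lesssim t^{-1/2}.
\end{equation}
By \eqref{eq:oseen}, the integral $\calA(\alpha)$ converges absolutely and $|\calA(\alpha)|\lesssim I\lesssim t^{-1/2}$.

\smallskip
\textbf{Step 2} (Carleson estimate).
Fix $0<\tau<T$ and a ball $D$ of radius $\sqrt\tau$. We must show that $\int_0^\tau\!\int_D|\calA(\alpha)|^2\lesssim\tau^{n/2}$.

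If $x\in D$ and $y\notin2D$, then $2|x-y|\ge\sqrt\tau+|x-y|$. Hence, for $t<\tau$ and $x\in D$,
\[
 |\calA(\one_{(2D)^c}\alpha)(t,x)|\lesssim I(\tau,x)\lesssim\tau^{-1/2},
\]
which suffices for this part of $\alpha$.

For the remaining part, let $\beta=\one_{(\eps,\tau)\times2D}\,\alpha$ with $\eps>0$, so that $\beta\in L^2$ and $\|\beta\|_1\lesssim\tau^{n/2}$. Put $Z(t)=\int_0^te^{(t-s)\Delta}\beta(s)\,ds$. Then $\calA(\beta)=\Pb\div Z$, and \eqref{eq:oseen} and \eqref{eq:I} give
\[
 |Z(t,x)|\lesssim t^{1/2}I(t,x)\lesssim1 .
\]
Now $\Pb$ is a contraction on $L^2$, and $\partial_tZ-\Delta Z=\beta$ with $Z(0)=0$. The energy identity yields
\begin{equation}\label{eq:energy}
 \int_0^\tau\|\calA(\beta)\|_2^2\,dt\lesssim\int_0^\tau\|\nabla Z\|_2^2\,dt
 =\Re\int_0^\tau\!\!\int_{\R^n}\beta\cdot\overline Z-\tfrac12\|Z(\tau)\|_2^2
 \lesssim\|\beta\|_1\lesssim\tau^{n/2}.
\end{equation}
As $\eps\to0$, $\calA(\beta)\to\calA(\one_{2D}\alpha)$ pointwise on $(0,\tau)\times\R^n$ by Step 1. Fatou's lemma finishes the proof.
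\end{proof}

\section{Comments}

The proof is local in time: the estimate up to time $\tau$ involves $u$ and $v$ only up to time $\tau$. It uses the accretivity of $-\Delta$ and its commutation with $\Pb\div$, but not its self-adjointness.

Cancellation enters only in \eqref{eq:energy}, and some cancellation is indispensable. Indeed, the fields $u=v=\delta^{-1/2}\one_{(\delta,2\delta)}(t)\,e_1$ are bounded in $\calE_\infty$ uniformly in $\delta$. For them $I(t,x)\gtrsim t^{-1/2}$ when $t>2\delta$, so that $\int_0^1\!\int_{B(0,1)}I^2\gtrsim\log(1/2\delta)$. Thus Step 2 cannot be replaced by an estimate on the size of the kernel.

\section{The model case}
\label{sec:model}

Let $A$ be a bounded measurable real $n\times n$ matrix function, not necessarily symmetric, with $A(x)\xi\cdot\xi\ge\kappa|\xi|^2$ for some $\kappa>0$. Let $L=-\div A\nabla$, and let $f:\R\to\R^n$ be Lipschitz with $f(0)=0$. The model equation is
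\begin{equation}\label{eq:model}
 \partial_tu+Lu=\div f(u^2),\qquad u(0)=u_0 .
\end{equation}
A weak solution is a function with $u,\nabla u\in L^2_{\rm loc}(\R^{n+1}_+)$ which solves the equation in the sense of distributions and satisfies $u(t)\to u_0$ in $\mathcal D'(\R^n)$ as $t\to0$.

\subsection{The path space and the result}

Fix $p\in[2,\infty)$ with $2p>n$. Let $W_qF(t,x)$ be the $L^q$ mean of $F$ over the Whitney box $W(t,x)=(t,2t)\times B(x,\sqrt t)$. Let $N_qF(t,x)$ be the $L^q$ mean of $F(t,\cdot)$ over $B(x,\sqrt t)$. With $\calC=\calC_\infty$, define Banach spaces $X$ and $Y$ by the norms
\[
 \|u\|_X=\|t^{1/2}N_{2p}u\|_\infty+\|(W_{2p}u)^2\|_\calC^{1/2},\qquad
 \|F\|_Y=\|tN_pF\|_\infty+\|W_pF\|_\calC .
\]
The space $X$ is the path space of \cite[Definition 5.3]{AF}. H\"older's inequality gives $\|uv\|_Y\le\|u\|_X\|v\|_X$.

Let $w_t(x,y)$ be the kernel of $e^{-tL}$, and let $K_t=e^{-tL}\div$ be the operator with kernel $-\nabla_yw_t(x,y)$. An element of $BMO^{-1}$ is a distribution $u_0=\div g$ with $g\in BMO(\R^n;\R^n)$, and its norm is the infimum of $\|g\|_{BMO}$. We set $e^{-tL}u_0=K_tg$. The decay in \eqref{eq:gauss} and \eqref{eq:grad} below allows integration by parts, so $K_tg$ depends only on $\div g$. The integral form of \eqref{eq:model} is
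\begin{equation}\label{eq:mild}
 u(t)=e^{-tL}u_0+\int_0^tK_{t-s}f(u^2(s))\,ds .
\end{equation}
All these integrals will be seen to converge absolutely. By Fubini's theorem they agree with those defined by duality in \cite{AF}. The following is \cite[Theorem 5.4]{AF}.

\begin{Theorem}\label{thm:model}
There are $\eps_0,R>0$ such that, if $\|u_0\|_{BMO^{-1}}<\eps_0$, then \eqref{eq:mild} has exactly one solution with $\|u\|_X\le R$. It is a weak solution of \eqref{eq:model}.
\end{Theorem}

Since $\|f(u^2)-f(v^2)\|_Y\lesssim\|u-v\|_X\|u+v\|_X$, the theorem follows from the contraction principle and a linear statement.

\begin{Prop}\label{prop:lin}
Let $g\in BMO$ and $F\in Y$ be $\R^n$-valued. Then
\begin{equation}\label{eq:u}
 u(t)=K_tg+\int_0^tK_{t-s}F(s)\,ds
\end{equation}
converges absolutely almost everywhere, and $\|u\|_X\lesssim\|g\|_{BMO}+\|F\|_Y$. Moreover, $u$ is a weak solution of $\partial_tu+Lu=\div F$ with $u(0)=\div g$.
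\end{Prop}

Three devices in the proof come from \cite{AF}: the comparison of $K_{t-s}$ with $K_{t+s}$, the use of Kolmogorov's inequality together with Carleson's, and the gain of integrability by averaging the semigroup identity. The simplification has two sources. First, we localise before making the comparison. An $L^2$ bound obtained from Poincar\'e's inequality then replaces the Hardy space theory of \cite{AS}. Second, we keep the error of the comparison as a single absolutely convergent integral, so that no singular integral arises.

\subsection{Technical results}

We quote three standard results. Constants depend only on $n,p,\kappa$ and $\|A\|_\infty$.

\smallskip
\emph{Gaussian bounds} (\cite{Ar}, \cite[Chapter 1]{AT}, \cite[Chapter 6]{O}). One has $\int w_t(x,y)\,dx=1$ and
\begin{equation}\label{eq:gauss}
 |\partial_t^mw_t(x,y)|\lesssim t^{-m-n/2}e^{-c|x-y|^2/t},\qquad m=0,1,2 .
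\end{equation}
Since $L^*_y\partial_t^mw_t=-\partial_t^{m+1}w_t$, Caccioppoli's inequality on balls of radius $\sqrt t$ gives, with a smaller $c$,
\begin{equation}\label{eq:grad}
 \int_{\R^n}|\partial_t^m\nabla_yw_t(x,y)|^2e^{c|x-y|^2/t}\,dy\lesssim t^{-2m-1-n/2},\qquad m=0,1 .
\end{equation}

\emph{The square root estimate} \cite{AHLMT}. For $\varphi\in W^{1,2}$ one has $\|(L^*)^{1/2}\varphi\|_2\simeq\|\nabla\varphi\|_2$. Hence $e^{-tL^*}$ is strongly continuous, bounded and analytic for the norm $\|\nabla\varphi\|_2$. Also $\|L^{-1/2}\div h\|_2\lesssim\|h\|_2$, so the quadratic estimate for maximal accretive operators \cite{Mc} gives
\begin{equation}\label{eq:kato}
 \int_0^\infty\|K_th\|_2^2\,dt\lesssim\|h\|_2^2 .
\end{equation}
This input is used in \cite{AF} too. It is already needed for $F=0$: when $g$ runs through the columns of $A$, Proposition \ref{prop:lin} contains the Carleson measure criterion for the square root estimate \cite[Chapter 2]{AT}.

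\smallskip
\emph{Carleson's inequality} \cite[Chapter II, \S2]{St}. If $\Psi^*(z)=\sup_{|x-z|<\sqrt t}|\Psi(t,x)|$, then $\iint|\Phi\Psi|\lesssim\|\Phi\|_\calC\|\Psi^*\|_1$.

\smallskip
From now on $D=B(0,1)$ and $\gamma=\frac12+\frac n{4p}<1$. We write $|K_t|h(x)=\int|\nabla_yw_t(x,y)||h(y)|\,dy$.

\begin{Lemma}\label{lem:kernel}
(i) $\|K_t\|_{L^2\to L^2}+t\|\partial_tK_t\|_{L^2\to L^2}\lesssim t^{-1/2}$.

(ii) If $0<t\le2$ and $h$ is supported in $B(z,\frac12)$, then $\||K_t|h\|_{L^{2p}(D)}\lesssim e^{-|z|}t^{-\gamma}\|h\|_p$.

(iii) There is a function $\Gamma$ with $\sup_x\|e^{|x-\cdot|}\Gamma(x,\cdot)\|_2\lesssim1$ such that $|\nabla_yw_t(x,y)|\le\Gamma(x,y)$ whenever $0<t\le1$ and either $t\ge\frac12$ or $|x-y|\ge1$.
\end{Lemma}

\begin{proof}
By \eqref{eq:grad} and the Cauchy-Schwarz inequality,
\[
 (|K_t|h(x))^2+t^2|\partial_tK_th(x)|^2\lesssim t^{-1-n/2}\int e^{-c|x-y|^2/t}|h(y)|^2\,dy .
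\]
Integration in $x$ gives (i). In the situation of (ii), the exponential is at most $Ce^{-2|z|}e^{-c|x-y|^2/2t}$, and we apply Young's inequality from $L^{p/2}$ to $L^p$. For (iii), take
\[
 \Gamma(x,y)=|\nabla_yw_1(x,y)|+\int_0^1\one_{\{t\ge1/2\text{ or }|x-y|\ge1\}}\,|\partial_t\nabla_yw_t(x,y)|\,dt .
\]
Where the indicator is nonzero, $e^{|x-y|}\lesssim e^{-c/4t}e^{c|x-y|^2/2t}$. So the bound on $\Gamma$ follows from \eqref{eq:grad} and Minkowski's inequality.
\end{proof}

\begin{Lemma}\label{lem:carl}
Let $\|F\|_Y\le1$, let $E$ be a ball of radius $2$, and let $\varphi\in C_c^\infty(\R^n)$. Then
\begin{gather}
 \int_0^1\!\!\int_Es|F|^2\,dy\,ds\lesssim1,\qquad
 \Big\|\int_0^1|F(s,\cdot)|\,ds\Big\|_{L^2(E)}\lesssim1,\label{eq:c1}\\
 \int_0^1\!\!\int_E|F|\,|\nabla e^{-sL^*}\varphi|\,dy\,ds\lesssim\|\nabla\varphi\|_2 .\label{eq:c2}
\end{gather}
\end{Lemma}

\begin{proof}
We may assume that $F$ is supported in $(0,1)\times E$. Then $W_2F$ is supported in $(0,1)\times2E$, and $W_2F\le W_pF\lesssim1/t$. By Fubini's theorem, $\iint W_1\Phi=\log2\iint|\Phi|$ for every $\Phi$. Hence $\iint s|F|^2\lesssim\iint t(W_2F)^2\lesssim\iint W_2F\lesssim1$.

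Let $M$ be the uncentred maximal operator, and suppose that $G$ and $h$ satisfy
\begin{equation}\label{eq:G}
 W_2G(t,x)\lesssim M(|h|^2)(z)^{1/2}\qquad\text{whenever }|x-z|<\sqrt t .
\end{equation}
Apply Carleson's inequality to $W_2F$ and $\one_{(0,1)\times2E}W_2G$ (compare \cite{HR}). By Kolmogorov's inequality, that is, by the weak type $(1,1)$ of $M$, we obtain
\[
 \iint|F||G|\lesssim\iint W_2F\,W_2G\lesssim\int_{3E}M(|h|^2)^{1/2}\lesssim\|h\|_2 .
\]
The choice $G(s,y)=h(y)$ satisfies \eqref{eq:G}, and gives the second bound in \eqref{eq:c1} by duality.

For \eqref{eq:c2}, take $h=\nabla\varphi$ and
\[
 G(s,y)=\nabla e^{-sL^*}\varphi(y)=\int\nabla_yw_s(\xi,y)\,(\varphi(\xi)-\varphi(z))\,d\xi .
\]
If $|x-z|<\sqrt t$, then Minkowski's inequality and \eqref{eq:grad} give, for some $c'>0$,
\begin{align*}
 W_2G(t,x)&\lesssim t^{-\frac{n+1}2}\int e^{-c'|\xi-z|^2/t}\,|\varphi(\xi)-\varphi(z)|\,d\xi\\
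 &\le\int_0^1\!\!\int e^{-c'|\eta|^2}|\eta|\,|\nabla\varphi(z+\theta\sqrt t\,\eta)|\,d\eta\,d\theta\lesssim M(\nabla\varphi)(z).
\end{align*}
So \eqref{eq:G} holds again.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}: the estimate}

Assume $\|g\|_{BMO}+\|F\|_Y\le1$. The hypotheses and the norms are invariant when $u,F,g,A$ are replaced by
\[
 ru(r^2t,x_0+rx),\quad r^2F(r^2t,x_0+rx),\quad g(x_0+rx),\quad A(x_0+rx).
\]
It therefore suffices to prove each local estimate at unit scale near the origin. Subtracting a constant, we may then assume that $g$ has mean zero on $D$.

\smallskip
\textbf{Step 1} (Absolute convergence).
Let $\Theta=|g|+\int_0^1|F(s,\cdot)|\,ds$. The John-Nirenberg inequality and \eqref{eq:c1} give $\|\Theta\|_{L^2(B(y,1))}\lesssim\log(2+|y|)$. By Lemma \ref{lem:kernel}(iii),
\begin{equation}\label{eq:far}
 \int\Gamma(x,y)\Theta(y)\,dy\lesssim1,\qquad x\in D .
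\end{equation}
Next, cover $\R^n$ by the balls $D_j=B(z_j,\frac12)$, where $z_j=j/(2\sqrt n)$ and $j\in\Z^n$. Note that $\|F(s)\|_{L^p(D_j)}\lesssim1$ for $\frac14<s<2$. For $1\le t\le2$, Lemma \ref{lem:kernel}(ii) shows that $J(t)=\int_{1/4}^t|K_{t-s}|F(s)\,ds$ satisfies
\begin{equation}\label{eq:J}
 \|J(t)\|_{L^{2p}(D)}\lesssim\sum_je^{-|z_j|}\int_{1/4}^t(t-s)^{-\gamma}\|F(s)\|_{L^p(D_j)}\,ds\lesssim1 .
\end{equation}

Let $U$ denote \eqref{eq:u} with $|K|$ in place of $K$. On $D$, the function $U(1)$ is at most $J(1)$ plus the integral in \eqref{eq:far}. We now rescale and restore the mean of $g$. It follows that $\|U(t)\|_{L^{2p}(B(x,1))}\lesssim\log(2+|x|)$, with a constant that may depend on $g$ and is locally uniform in $t>0$. This gives absolute convergence. It also justifies, by Fubini's theorem, the identity
\begin{equation}\label{eq:restart}
 u(t)=e^{-(t-\sigma)L}u(\sigma)+\int_\sigma^tK_{t-s}F(s)\,ds,\qquad0<\sigma<t .
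\end{equation}

\textbf{Step 2} (Carleson estimate).
We claim that $\int_0^1\!\int_Du^2\lesssim1$, which by scaling means $\|u^2\|_\calC\lesssim1$. By \eqref{eq:far}, the parts of $g$ and $F$ outside $2D$ contribute a bounded function on $(0,1)\times D$. By Step 1 and Fatou's lemma, we may thus replace $g$ by $\one_{2D}g$ and $F$ by $\one_{(\eps,1)\times2D}F$, provided the bounds do not depend on $\eps$. Now $\|g\|_2\lesssim1$ and $F\in L^2$.

By \eqref{eq:c2}, the $L^2$ function $m=\int_0^1K_sF(s)\,ds$ satisfies $|\langle m,\varphi\rangle|\lesssim\|\nabla\varphi\|_2$. Hence $m=\div b$ with $\|b\|_2\lesssim1$. Since $K_tb=e^{-tL}m=\int_0^\infty K_{t+s}F(s)\,ds$, we have
\[
 u(t)=K_t(g+b)+\int_0^\infty\big(\one_{s<t}K_{t-s}-K_{t+s}\big)F(s)\,ds .
\]
The first term is bounded in $L^2(\R^{n+1}_+)$ by \eqref{eq:kato}. By Lemma \ref{lem:kernel}(i), the operator in the second term has norm at most $Ct^{-1/2}\rho(s/t)$ on $L^2(\R^n)$, where
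\[
 \rho(\theta)=\min(\theta,1)\,|1-\theta|^{-1/2}.
\]
Substitute $s=\theta t$ and use Minkowski's inequality and \eqref{eq:c1}. The norm of the second term in $L^2(\R^{n+1}_+)$ is then at most
\[
 C\int_0^\infty\rho(\theta)\,\frac{d\theta}\theta\;\|s^{1/2}F\|_{L^2(\R^{n+1}_+)}\lesssim1 .
\]

\textbf{Step 3} (Whitney averages).
Average \eqref{eq:restart} over $\frac14<\sigma<\frac12$ and use \eqref{eq:gauss}. For $1\le t\le2$ and $x\in D$ this gives
\[
 |u(t,x)|\lesssim a+J(t,x),\qquad a^2=\int_{1/4}^{1/2}\!\!\int_{\R^n}e^{-|y|}u(\sigma,y)^2\,dy\,d\sigma .
\]
Step 2 gives $a\lesssim1$. With \eqref{eq:J} we get $N_{2p}u(1,0)\lesssim1$, and by scaling $\|t^{1/2}N_{2p}u\|_\infty\lesssim1$.

Next, apply Young's inequality in $t$ to \eqref{eq:J}, and use $\|F(s)\|_{L^p(D_j)}^{2p}\lesssim\|F(s)\|_{L^p(D_j)}^p$:
\[
 \|J\|_{L^{2p}(W(1,0))}\lesssim\sum_je^{-|z_j|}\|F\|_{L^p((\frac14,2)\times D_j)}^{1/2}.
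\]
Up to a null set, $(\frac14,2)\times D_j$ is covered by the boxes $W(\lambda,z_j)$ with $\lambda\in\{\frac14,\frac12,1\}$. By the Cauchy-Schwarz inequality we obtain
\[
 (W_{2p}u)^2\lesssim\calS\big(W_1(u^2)+W_pF\big),\qquad
 \calS\Phi(t,x)=\sum_{\lambda,j}e^{-|z_j|}\Phi(\lambda t,x+\sqrt t\,z_j),
\]
first at $(1,0)$ and then everywhere by scaling. A change of variables shows that $\Phi(\lambda t,x+\sqrt t\,z)$ has $\calC$ norm at most $4(1+|z|)^n\|\Phi\|_\calC$. Thus $\calS$ is bounded for this norm. Finally, $\|W_1(u^2)\|_\calC\lesssim\|u^2\|_\calC$ by Fubini's theorem. Hence $\|u\|_X\lesssim1$.

\subsection{Proof of Proposition \ref{prop:lin}: the weak solution}

Define $u_k$ by \eqref{eq:u} with the square integrable data $\one_{B(0,k)}g$ and $F_k=\one_{(1/k,k)\times B(0,k)}F$. By the $L^2$ theory \cite[Chapter 3]{LM}, $\nabla u_k$ is locally square integrable and $\partial_tu_k+Lu_k=\div F_k$ in $\R^{n+1}_+$. Since $|u_k|\le U$, we have $u_k\to u$ in $L^2_{\rm loc}(\R^{n+1}_+)$. The parabolic Caccioppoli inequality bounds $\nabla u_k$ in $L^2_{\rm loc}(\R^{n+1}_+)$. So $\nabla u\in L^2_{\rm loc}(\R^{n+1}_+)$ and the equation passes to the limit.

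For the initial value, it suffices by scaling to test against $\varphi\in C_c^\infty(D)$. The data outside $2D$ contribute $o(1)$ as $t\to0$. For $g$ this follows from \eqref{eq:grad}, and for $F$ from dominated convergence in \eqref{eq:far}. So let $g$ and $F$ vanish outside $2D$. Since $\nabla e^{-tL^*}\varphi\to\nabla\varphi$ in $L^2$, we have $\langle K_tg,\varphi\rangle\to\langle\div g,\varphi\rangle$. Boundedness and analyticity of the semigroup for the norm $\|\nabla\varphi\|_2$ give
\[
 \|\nabla(e^{-(t-s)L^*}-e^{-tL^*})\varphi\|_2\lesssim\frac st\,\|\nabla\varphi\|_2,\qquad0<s<t .
\]
Therefore
\[
 \Big|\int_0^t\langle K_{t-s}F(s),\varphi\rangle\,ds\Big|
 \lesssim\|\nabla\varphi\|_2\bigg(\Big\|\int_0^t|F(s)|\,ds\Big\|_2+\Big(\int_0^ts\|F(s)\|_2^2\,ds\Big)^{1/2}\bigg).
\]
The right-hand side tends to $0$ by \eqref{eq:c1} and dominated convergence. This proves Proposition \ref{prop:lin} and Theorem \ref{thm:model}.\qed

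\end{document}
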